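# A universal intensity threshold for the nonlinear stability of optical continuous waves in a potential trough

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study nodeless continuous waves (CWs) guided by a straight potential trough in a two-dimensional medium with the cubic-quintic nonlinearity, $g$ being the quintic coefficient. For any single-well trough, smooth or singular, we prove that a CW whose peak intensity exceeds $3/(4g)$ is free of the modulational instability (MI) and is nonlinearly stable in the infinite plane. Every such trough, however shallow, carries stable CWs of all sufficiently large powers. This includes the Gaussian trough, in which all CWs were reported to be unstable. If the peak intensity is at least $9/(8g)$, the CW withstands finite-energy perturbations of arbitrary size. For the delta-functional trough, all CWs with peak intensity below $3/(4g)$ are nonlinearly unstable, so the threshold cannot be lowered.

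## I. Introduction and the models

A bright stripe of light in a uniform self-focusing medium is broken up by long-wave modulations [1,2]. Quintic defocusing arrests the collapse of the fragments, but does not prevent the breakup [3]. A natural remedy is to guide the stripe along a channel with a raised refractive index. The field amplitude then obeys the two-dimensional (2D) nonlinear Schrödinger equation

$$
iu_z=-\tfrac12(u_{xx}+u_{yy})-|u|^2u+g|u|^4u-W(x)u,\qquad g>0. \tag{1}
$$

We allow an arbitrary *single-well trough*,

$$
W(x)=V(x)+\alpha\delta(x)\not\equiv0,\qquad \alpha\ge0. \tag{2}
$$

Here $V\ge0$ is bounded, nondecreasing for $x<0$, nonincreasing for $x>0$, and vanishes at infinity. It need not be even or continuous. The basic examples are the Gaussian trough, $W=W_0e^{-x^2}$, and the delta-functional one, $W=\sqrt\pi W_0\delta(x)$.

By a CW we always mean a solution $u=e^{ikz}U(x)$ with $k>0$ and a positive profile $U\in H^1(\mathbb R)$:

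$$
\tfrac12U''=(k-W-U^2+gU^4)U. \tag{3}
$$

Its intensity is $\rho=U^2$, with peak value $\rho_{\max}$ and power $P=\int\rho\,dx$. The intensity and propagation constant of the flat-top state in free space are

$$
\rho_*=\frac{3}{4g},\qquad k_*=\frac{3}{16g}.
$$

The profile is a critical point of the action

$$
S[f]=\int\Big[\tfrac12|f'|^2+(k-k_*-W)|f|^2+\frac g3|f|^2\big(|f|^2-\rho_*\big)^2\Big]dx. \tag{4}
$$

Small perturbations are governed by the operators

$$
L_-=H_1-\rho+g\rho^2,\qquad L_+=L_-+\Omega,
$$

where $H_1=-\tfrac12\partial_x^2-W+k$ and $\Omega=4g\rho^2-2\rho$. The lowest point of the spectrum of $L_+$ is denoted by $\lambda$.

Mayteevarunyoo and Malomed [4] recently found a family of exact CWs in the delta-functional trough with

$$
W_0>W_{\rm cr}=\sqrt{3/(8\pi g)},
$$

and gave numerical evidence of its complete stability. Their exact CWs for $W_0<W_{\rm cr}$ were unstable. They also reported that all CWs in the Gaussian trough are unstable, although with a very small gain at high powers.

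The closest rigorous work is that of Genoud, Malomed and Weishäupl [5] on the one-dimensional (1D) problem. For the delta function with $W_0<W_{\rm cr}$, they found all positive profiles and the turning point of their family, proved that $L_+>0$ on the upper branch, and established 1D stability. In 2D, stability of trapped stripes with a pure-power focusing nonlinearity is known for a sufficiently short period or width in $y$ [6,7]. With competing nonlinearities, a single free front is spectrally stable [8], and computations show that confinement can suppress the capillary breakup of a quantum-liquid filament [9]. We know of no earlier proof that a bright guided stripe of Eq. (1) is nonlinearly stable in the whole plane.

To measure the deviation from a CW, one must let its phase drift along the trough. For a transverse profile $f(x)$, put

$$
\theta=\arg\int Uf\,dx,\qquad h=e^{-i\theta}f-U,\qquad d=\|h\|=\min_\vartheta\|f-e^{i\vartheta}U\|. \tag{5}
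$$

Here $\|\cdot\|$ is the $L^2$ norm in $x$, and $\theta=0$ if the integral vanishes. Applying this to each cross section $f=u(\cdot,y,z)$, we define

$$
D(z)^2=\iint\big(|u_y|^2+|h_x|^2+|h|^2\big)\,dx\,dy. \tag{6}
$$

We consider inputs $U+v_0$ with any $v_0\in H^1(\mathbb R^2)$. The corresponding solutions exist for all $z$ (Section III A). The following statements are proved for every trough (2).

**Result 1 (universal threshold).** *If $\rho_{\max}>\rho_*$, then $\lambda>0$ and the CW has no MI. There is at most one such CW for each $k$. It exists for all $k>k_*$ close enough to $k_*$, with $dP/dk<0$ and $P\to\infty$ as $k\to k_*$. If $\rho_{\max}\le1/(2g)$, then $\lambda<0$.*

**Result 2 (nonlinear stability).** *If $\lambda>0$, there are $\varepsilon_0,C>0$ such that $D(0)\le\varepsilon_0$ implies*

$$
D(z)\le C\,D(0)\quad\text{for all }z. \tag{7}
$$

*If $\lambda<0$, there are $\varepsilon_1>0$ and perturbations $v_0$, arbitrarily small in $H^1(\mathbb R^2)$, for which $\sup_{z>0}D(z)\ge\varepsilon_1$.*

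**Result 3 (perturbations of any size).** *If $S[U]<0$, then for every $v_0\in H^1(\mathbb R^2)$,*

$$
D(z)\le C\,[D(0)+D(0)^3]\quad\text{for all }z. \tag{8}
$$

*The condition $S[U]<0$ holds whenever $\rho_{\max}\ge9/(8g)$.*

Positive constants $c$ and $C$ depend only on $W$, $g$ and the CW. Result 1 is derived in Section II, and Results 2 and 3 in Section III. In Section IV we apply them to the delta-functional trough and show that both $3/(4g)$ and $9/(8g)$ are optimal in these statements. Section V concludes the paper. No numerical computation is used.

## II. MI of the nodeless CW states

### A. The linearized problem

We first recall why the sign of $\lambda$ decides the linear problem. The argument is standard, cf. [8,10].

Since $L_-U=0$ and $U>0$, zero is the simple lowest eigenvalue of $L_-$. The essential spectra of $L_\pm$ start at $k>0$. A perturbation with wavenumber $p$ along $y$ and growth rate $\gamma$ satisfies

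$$
\gamma v_1=A_-v_2,\qquad \gamma v_2=-A_+v_1,\qquad A_\pm=L_\pm+p^2/2. \tag{9}
$$

Let $\lambda\ge0$. The linearized flow conserves the nonnegative form $\langle A_+v_1,v_1\rangle+\langle A_-v_2,v_2\rangle$. This form must vanish on a mode with ${\rm Re}\,\gamma\ne0$. Then $A_+v_1=A_-v_2=0$, so the mode is zero by Eq. (9), and there is no MI.

Let $\lambda<0$ and $0<p^2<-2\lambda$. The bottom of the spectrum of $A_++\gamma^2A_-^{-1}$ is negative at $\gamma=0$. It is at least $2\gamma-C$, because $A_+\ge A_--C$, so it vanishes at some $\gamma>0$. There it is an eigenvalue, since the operator dominates $A_+$, whose essential spectrum lies above $k$. Its eigenfunction $v_1$ and $v_2=\gamma A_-^{-1}v_1$ form a growing mode.

### B. A differential inequality for the profile

Introduce

$$
w=-U'/U,\qquad t=\rho/\rho_*-1,\qquad a=-\rho t=\rho(1-\rho/\rho_*).
$$

The key property of single-well troughs is the inequality

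$$
w'\ge a\quad(x\ne0),\qquad w(+0)-w(-0)=2\alpha\ge0, \tag{10}
$$

in which $V$ does not appear. To derive it, consider

$$
E=\tfrac12U'^2+(V-k)\rho+\tfrac12\rho^2-\tfrac g3\rho^3
=\frac\rho2\Big[w^2+2V-2(k-k_*)-\frac{\rho_*t^2}{2}\Big]. \tag{11}
$$

Equation (3) gives $dE=\rho\,dV$ on each half-line, and $E\to0$ at $\pm\infty$. The monotonicity of $V$ therefore yields $E\ge0$. Equation (3) also gives

$$
w'=w^2-2(k-V-\rho+g\rho^2)=a+2E/\rho,
$$

together with the jump at $x=0$. This proves Eq. (10). We need two further facts about the profile.

*Every CW has a single hump.* Otherwise there is an interval on which the minimum of $\rho$, attained at an interior point $b$, is lower than both end values. As $w$ can only jump upward, $w(b\pm0)=0$. If $\rho(b)<\rho_*$, Eq. (10) makes $b$ a strict maximum, which is impossible. Hence $\rho(b)\ge\rho_*>1/(2g)$.

After a reflection, we may assume $b\ge0$. To the right of $b$ there is then a bounded interval on which $U'>0$ and $\rho\ge\rho_*$, with $U'=0$ at both ends. On this interval $U''/(2U)=k-V-\rho+g\rho^2$ increases. It is positive at points arbitrarily close to the left end, and hence throughout. Thus $U'$ cannot return to zero, a contradiction.

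*If $\rho_{\max}>\rho_*$, then $k>k_*$.* In this case the *core* $\{\rho\ge\rho_*\}$ is an interval $[x_-,x_+]$, and we may assume $x_+>0$. Since $\rho$ decreases for $x>x_+$, there we have $E=-\int_x^\infty\rho\,dV\le V\rho$. By Eq. (11),

$$
w^2\le2(k-k_*)+\rho_*t^2/2.
$$

If $k\le k_*$, this gives $|t'|\le C|t|$ with $t(x_+)=0$. Gronwall's inequality then forces $t\equiv0$ for $x>x_+$, contrary to the decay of $U$.

### C. Absence of MI above the flat-top intensity

For a real, compactly supported $f=U\psi\in H^1(\mathbb R)$, the equation $L_-U=0$ gives

$$
\langle L_+f,f\rangle=\int\rho\,\big(\tfrac12\psi'^2+\Omega\psi^2\big)\,dx. \tag{12}
$$

Let $\rho_{\max}>\rho_*$. In the core, $\Omega\ge\rho_*$. In the far tails $\Omega$ is negative, but we claim that each tail as a whole contributes a nonnegative amount to Eq. (12).

For $x>x_+$ we have $a>0$, and so $w>0$ by Eq. (10). From $\rho'=-2w\rho$ we obtain

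$$
(\rho a)'=2w\rho\,\Omega. \tag{13}
$$

Take $\eta>0$ and set $m=a/(w+\eta)$. Then $m(x_+)=0$, and

$$
(\rho m)'+\rho m^2=\frac{2\rho\Omega w}{w+\eta}-\frac{\rho a\,(w'-a)}{(w+\eta)^2}\le\frac{2\rho\Omega w}{w+\eta}.
$$

If the tail contains $x=0$, then $m$ can only jump downward there, so the inequality holds in the sense of measures. Integration by parts yields

$$
0\le\int_{x_+}^\infty\rho(\psi'-m\psi)^2dx\le\int_{x_+}^\infty\rho\Big(\psi'^2+\frac{2w}{w+\eta}\,\Omega\psi^2\Big)dx.
$$

Letting $\eta\to0$ proves the claim, and the left tail is treated by reflection. By density,

$$
\langle L_+f,f\rangle\ge\rho_*\int_{x_-}^{x_+}f^2\,dx\qquad\text{for all real }f\in H^1(\mathbb R). \tag{14}
$$

If $\lambda\le0$, it would be an eigenvalue with a strictly positive eigenfunction, contradicting Eq. (14). Therefore $\lambda>0$.

On the other hand, if $\rho_{\max}\le1/(2g)$, then $\langle L_+U,U\rangle=\int\rho\,\Omega\,dx<0$, so $\lambda<0$.

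### D. Existence and uniqueness of the stable CWs

We use sub- and supersolutions and the fixed-point index [11]. For $k>k_*$, let $Y_k$ be the decreasing free-space solution with

$$
w^2=2(k-k_*)+\rho_*t^2/2,\qquad Y_k(0)^2=\rho_*.
$$

This is the singular solution employed in [4]. It decays as $e^{-\sqrt{2k}\,x}$ and blows up at a finite negative $x$, to the left of which we set $Y_k=+\infty$.

*Supersolution.* Fix $k'\in(k_*,k)$ and put

$$
M(x)=\min\big\{B(1+e^{-2\alpha|x|}),\;Y_{k'}(|x|-R)\big\}.
$$

For large $B$ and $R$ we have $H_1M-M^3+gM^5\ge0$. Indeed, the first function obeys the jump condition, and its quintic term dominates. The second is finite only where $V\le k-k'$. Increasing $B$ and $R$ also places $M$ above any given bounded function that is $O(e^{-\sqrt{2k'}|x|})$. This includes every CW with propagation constant $k$.

Choose $\nu$ so large that $H_1+\nu$ is positive definite and $\nu f+f^3-gf^5$ increases on $[0,\max M]$. The map

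$$
\Phi(f)=(H_1+\nu)^{-1}(\nu f+f^3-gf^5)
$$

then preserves order, and its fixed points solve Eq. (3). For any subsolution $f_0$ with $0\le f_0\le M$, it maps the closed convex set

$$
K=\{f\in H^1(\mathbb R):f_0\le f\le M\}
$$

into itself. The image is relatively compact, because functions dominated by a fixed multiple of $M$ form a relatively compact set in $H^{-1}(\mathbb R)$. Hence $\Phi$ has total index $1$ on $K$, and has a fixed point there.

*Existence.* Let $\varepsilon=\sqrt{2(k-k_*)}$ be small. This is the value of $-Y_k'/Y_k$ at the origin.

If $\alpha>0$, take $\varepsilon<\alpha$ and $f_0=Y_k(|x|-l)$. For small $l>0$ we have $-f_0'/f_0<\alpha$ at $x=+0$, so $f_0$ is a subsolution.

If $\alpha=0$, choose an interval $|x-x_1|\le l$ on which $V\ge V_1>0$, and set

$$
f_0=\begin{cases}\sqrt{\rho_*}\,\Big[1+\varepsilon\,\dfrac{l^2-(x-x_1)^2}{2l}\Big],&|x-x_1|\le l,\\[2mm] Y_k(|x-x_1|-l),&|x-x_1|>l.\end{cases}
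$$

This function is $C^1$. Outside the interval, $H_1f_0-f_0^3+gf_0^5=-Vf_0\le0$. Inside, the same expression equals $-Vf_0+O(\varepsilon)<0$, because $k_*-\rho_*+g\rho_*^2=0$.

In both cases we obtain a CW $U\ge f_0$ with $\rho_{\max}>\rho_*$. Its power obeys

$$
P\ge2\int_0^\infty Y_k^2\,dx=\int_{-1}^{0}\frac{\rho_*\,dt}{\sqrt{\varepsilon^2+\rho_*t^2/2}}\to\infty\qquad(k\to k_*).
$$

*Uniqueness.* Let $U$ be any CW with $\rho_{\max}>\rho_*$, and take $f_0=U$. Every fixed point $f\in K$ has peak intensity above $\rho_*$, so its operator $L_+$ is positive definite. Therefore

$$
I-s\Phi'(f)=(H_1+\nu)^{-1}\big[(1-s)(H_1+\nu)+sL_+\big]
$$

is invertible for $0\le s\le1$. The homotopy $s\Phi+(1-s)f$ shows that $f$ is isolated and has index $1$. Since the total index is $1$, $U$ is the only fixed point in $K$. The decreasing iterates $\Phi^n(M)$ thus converge to $U$. Two such CWs with the same $k$ lie below a common $M$, and hence coincide.

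By uniqueness and the implicit function theorem, these CWs depend smoothly on $k$. (Nearby solutions remain positive, being ground states of their own $L_-$.) Differentiating Eq. (3) gives $L_+\partial_kU=-U$, whence

$$
dP/dk=-2\langle U,L_+^{-1}U\rangle<0.
$$

This is the anti-Vakhitov–Kolokolov slope noted in [4] for the exact solutions. Result 1 is proved.

## III. Nonlinear evolution of perturbed CWs

### A. Global solutions and the Lyapunov functional

In this section we remove the factor $e^{ikz}$ and write $u=U+v$. The spaces $H^{\pm1}$ and $L^q$ refer to $\mathbb R^2$ unless a variable is indicated. Equation (1) becomes

$$
iv_z=Hv+N(v),\qquad H=H_1-\tfrac12\partial_y^2.
$$

Here $N$ is a polynomial of degree five in $v$ and $\bar v$, with bounded Lipschitz coefficients and $N(0)=0$. The group $e^{-izH}$ is bounded on $H^1$, the form domain of $H$.

We use the 1D Strichartz estimate

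$$
\|e^{-izH_1}f\|_{L^4_zL^\infty_x}\le C\|f\|,\qquad |z|\le1.
$$

For $V=0$ it is known (see [12] and Section 3 of [7]), and a bounded $V$ is added by Duhamel's formula. As in [7], the Fourier transform in $y$ and Minkowski's inequality then bound $e^{-izH}$ from $H^1$ to $L^4_zL^\infty_xH^1_y$. Combining this with

$$
\|v\|_{L^\infty}^2\le\|v\|_{L^\infty_xL^2_y}\|v\|_{L^\infty_xH^1_y}\le\|v\|_{H^1}\|v\|_{L^\infty_xH^1_y}
$$

gives $\|e^{-izH}v_0\|_{L^8_zL^\infty}\le C\|v_0\|_{H^1}$.

By the product rule, $N$ is Lipschitz on bounded sets from $C_zH^1\cap L^8_zL^\infty$ to $L^2_zH^1$. The contraction principle gives a unique local solution in this class, on an interval that depends only on $\|v_0\|_{H^1}$. For small data it also gives

$$
\sup_{0\le z\le1}\|v(z)\|_{H^1}\le C\|v_0\|_{H^1},\qquad \|v(1)-Tv_0\|_{H^1}\le C\|v_0\|_{H^1}^2, \tag{15}
$$

where $T$ is the linearized propagator over unit distance.

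Following the energy method for nonvanishing backgrounds [13], introduce

$$
\Lambda=\int\Big(\tfrac12\|u_y\|^2+S[u(\cdot,y)]-S[U]\Big)dy. \tag{16}
$$

The term linear in $v$ vanishes in each cross section. Thus $\Lambda$ is finite, and equals $\langle Hv,v\rangle$ plus the integral of a polynomial with terms of degrees two to six. Since $N(v)\in L^2_zH^1$, both parts can be differentiated in $z$. The derivatives, $2\,{\rm Re}\langle Hv,-iN\rangle$ and $2\,{\rm Re}\langle N,-iHv\rangle$, cancel, so $\Lambda$ is conserved.

The leading term of the polynomial is $g|v|^6/3$, and consequently

$$
c\big(\|\nabla v\|_{L^2}^2+\|v\|_{L^6}^6\big)\le\Lambda+C\|v\|_{L^2}^2,\qquad \Big|\frac{d}{dz}\|v\|_{L^2}^2\Big|\le C\big(\|v\|_{L^2}^2+\|v\|_{L^6}^6\big).
$$

Gronwall's inequality now shows that every solution is global.

### B. Stability against small perturbations

Let $\lambda>0$. Decompose a cross section $f$ as in Eq. (5), with $h=h_1+ih_2$. Then $\langle U,h_2\rangle=0$, and

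$$
S[f]-S[U]=\langle L_+h_1,h_1\rangle+\langle L_-h_2,h_2\rangle+\int\mathcal R\,dx.
$$

The quadratic part is at least $c\|h\|_{H^1_x}^2$. The remainder has a positive leading term, so $-C|h|^3\le\mathcal R\le C(|h|^3+|h|^6)$. The inequality $\sup_x|h|^2\le\|h\|\,\|h_x\|$ gives

$$
\int|h|^3dx\le d\,\|h\|_{H^1_x}^2,\qquad\int|h|^6dx\le d^4\|h\|_{H^1_x}^2.
$$

Hence there is $d_0>0$ such that

$$
S[f]-S[U]\ge c\,\|h\|_{H^1_x}^2\qquad\text{if }d\le d_0, \tag{17}
$$

$$
S[f]-S[U]\le C(1+d^4)\|h\|_{H^1_x}^2\qquad\text{for all }f. \tag{18}
$$

It is essential that Eq. (17) requires closeness only in $L^2_x$, because $D$ controls that distance in *every* cross section. Indeed, $d(y)$ is the distance from $u(\cdot,y)$ to a fixed set, so $|d'(y)|\le\|u_y\|$. Therefore

$$
\sup_yd(y)^2\le\int d\,|d'|\,dy\le\tfrac12D^2. \tag{19}
$$

Equations (18) and (19) give $\Lambda\le C[D(0)^2+D(0)^6]$. As long as $\sup_yd\le d_0$, Eq. (17) yields

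$$
2\sup_yd^2\le D(z)^2\le C\Lambda\le C\,[D(0)^2+D(0)^6]. \tag{20}
$$

The quantity $\sup_yd$ is continuous in $z$, because $H^1$ embeds in $L^\infty_yL^2_x$. For small $D(0)$, Eq. (20) keeps it below $d_0/2$, so it can never reach $d_0$. This proves Eq. (7). Since $\||u|-U\|\le d$, the amplitude profile stays close to $U$ uniformly in $y$ and $z$.

### C. Stability against perturbations of arbitrary size

Multiplying Eq. (3) by $U$ and integrating, we find

$$
S[U]=\tfrac12\int\rho\,a\,dx. \tag{21}
$$

Suppose $S[U]<0$. Then $\rho_{\max}>\rho_*$, so $k>k_*$ and $\lambda>0$. We show that Eq. (17) now holds without any restriction on $d$.

Outside a bounded interval, $V\le(k-k_*)/2$. Inside it, the gradient and sextic terms of Eq. (4) absorb $\int W|f|^2$ up to a constant. Thus

$$
S[f]\ge c\|f\|_{H^1_x}^2-C. \tag{22}
$$

The term $\int W|f|^2$ is weakly continuous on $H^1(\mathbb R)$. The other terms of Eq. (4) are weakly lower semicontinuous and include a squared Hilbert norm. Every minimizing sequence therefore has a subsequence converging strongly to a minimizer $f$, and $S[f]\le S[U]<0$.

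The modulus $|f|$ is also a minimizer, so it is a positive solution of Eq. (3), and $f$ has constant phase. By Eq. (21), its peak intensity exceeds $\rho_*$. The uniqueness in Result 1 gives $|f|=U$.

It follows that $S[f]-S[U]$ has a positive lower bound on the set $d\ge d_0$. Together with Eq. (22), this extends Eq. (17) to all $f$. Then Eq. (20) holds for all data and all $z$, which proves Eq. (8).

In particular, for any $\eta>0$, the total length of the stripe on which $d\ge\eta$ is at most $D^2/\eta^2$, and so stays bounded forever. The bound $D^2\le C\Lambda$ holds equally for $y$-periodic perturbations, with the integrals taken over one period and $C$ independent of the period.

It remains to show that $S[U]<0$ if $\rho_{\max}\ge9/(8g)$. This condition means $\tau\ge1/2$, where

$$
\tau=\rho_{\max}/\rho_*-1. \tag{23}
$$

To the right of a peak point $x_0$ we have $w\ge0$. There the function $G=w^2-\rho_*t^2/2$ is nondecreasing, since $G'=2w(w'-a)$ and any jump is upward. Put

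$$
\phi(t)=\big[w(x_++0)^2+\rho_*t^2/2\big]^{-1/2}.
$$

The monotonicity of $G$ gives $w\phi\le1$ where $a<0$, and $w\phi\ge1$ where $a>0$. Hence $\rho a\le\rho a\,w\phi$, and

$$
\int_{x_0}^\infty\rho a\,dx\le-\frac{\rho_*^2}{2}\int_{-1}^{\tau}t(1+t)\phi(t)\,dt. \tag{24}
$$

The function $\phi$ is even and strictly decreasing in $|t|$. For $\tau\ge1/2$, the last integral is therefore at least

$$
\int_0^{1/2}2t^2\phi\,dt-\int_{1/2}^1t(1-t)\phi\,dt>\phi(\tfrac12)\Big(\frac1{12}-\frac1{12}\Big)=0.
$$

The same argument applies to the left of $x_0$. By Eq. (21), $S[U]<0$, which completes the proof of Result 3.

### D. Nonlinear instability

Let $\lambda<0$. For unguided stripes, nonlinear instability was proved in [2]. Here we adapt Henry's argument for maps (Theorem 5.1.5 of [14]), and then check that the growth is not merely a drift of the phase.

Multiply the growing mode of Section II A by a wide cutoff $\chi(y/R)$. The product solves the linearized equation with relative error $O(1/R)$ in $H^1$. The spectral radius $r$ of $T$ is thus at least $e^\gamma>1$.

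A spectral point of modulus $r$ is an approximate eigenvalue of the complexification of $T$. For every integer $n$, the real or imaginary part of a suitable approximate eigenvector provides $\zeta$ with

$$
\|T^j\zeta\|_{H^1}\le2r^j\quad(0\le j\le n),\qquad\|T^n\zeta\|_{H^1}\ge r^n/4.
$$

Take $v_0=s\,r^{-n}\zeta$ with a small $s>0$. By Eq. (15) and the bound $\|T^j\|\le Cr^{3j/2}$, induction on $j\le n$ gives

$$
\|v(j)-T^jv_0\|_{H^1}\le C\sum_{i<j}r^{3(j-1-i)/2}s^2r^{2(i-n)}\le Cs^2r^{2(j-n)}.
$$

For a fixed small $s$, independent of $n$, we obtain $\|v(z)\|_{H^1}\le1$ on $[0,n]$ and

$$
\|v(j)\|_{H^1}\le3s\,r^{j-n},\qquad\|v(n)\|_{H^1}\ge s/8. \tag{25}
$$

Two estimates connect these bounds with $D$. First, $v=e^{i\theta}h+(e^{i\theta}-1)U$, where $|e^{i\theta}-1|\,\|U\|\le2\|v\|$ in each cross section. Hence $D\le C\|v\|_{H^1}$ and $\|v\|_{H^1}\le C(D+\|v\|_{L^2})$. Interpolating the $L^2$ norm between $H^1$ and $H^{-1}$ gives

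$$
\|v\|_{H^1}\le C\big(D+\|v\|_{H^{-1}}\big). \tag{26}
$$

Second, $e^{i\theta}U$ solves the stationary equation in each cross section. Therefore

$$
iv_z=-\tfrac12u_{yy}+e^{i\theta}H_1h+F,\qquad|F|\le C(1+|v|^4)|h|.
$$

We have $\||v|^4h\|_{L^{4/3}}\le\|v\|_{L^{16}}^4\|h\|_{L^2}$ and $L^{4/3}\subset H^{-1}$. Thus $\|v_z\|_{H^{-1}}\le CD$ on $[0,n]$.

Integrating this estimate from $n-j$ to $n$ and using Eqs. (25) and (26), we arrive at

$$
s/8\le C\Big[(j+1)\sup_{0\le z\le n}D(z)+3s\,r^{-j}\Big].
$$

Fix $j$ with $3Cr^{-j}\le1/16$. Then $\sup D\ge s/[16C(j+1)]$ for all $n\ge j$, while $\|v_0\|_{H^1}\to0$ as $n\to\infty$. This completes the proof of Result 2.

## IV. CWs guided by the delta-functional trough

### A. The complete family

Let $V=0$, $\alpha=\sqrt\pi W_0$ and $\sigma=W_0/W_{\rm cr}$, so that $\alpha^2=\rho_*\sigma^2/2$. The profiles below contain those found in [4,5]. We label them by the parameter $\tau$ of Eq. (23).

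Now $E=0$, so $w'=a$ for $x\neq0$, and $w^2$ is continuous. The jump condition gives $w(\pm0)=\pm\alpha$. The profile is therefore even, with its peak at $x=0$, and Eq. (11) yields

$$
k=k_*(1+\sigma^2-\tau^2),\qquad w^2=\frac{\rho_*}{2}(\sigma^2+t^2-\tau^2). \tag{27}
$$

For $\tau>0$, the condition $k>k_*$ requires $\tau<\sigma$. Conversely, if $-1<\tau<\sigma$, then $w^2>0$ for $-1\le t\le\tau$, and $\rho'=-2w\rho$ defines a decaying solution. There is thus exactly one CW for each $\tau\in(-1,\sigma)$. Since $(1/\rho)''=8k/\rho-2$ for $x\ne0$, it is

$$
\frac1{U^2}=\frac1{4k}+\Big(\frac1{\rho_{\max}}-\frac1{4k}\Big)\cosh\big(2\sqrt{2k}\,x\big)+\frac{\alpha}{\rho_{\max}\sqrt{2k}}\sinh\big(2\sqrt{2k}\,|x|\big).
$$

### B. Exact stability boundaries

For $\tau>0$, Result 1 gives $\lambda>0$. For the converse, use $f=|U'|$ in Eq. (12). With $w'=a$ and Eq. (13), we obtain

$$
\langle L_+f,f\rangle=\int_0^\infty(\rho aw)'\,dx=\alpha\rho_{\max}^2\,\tau.
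$$

Thus $\lambda<0$ for $\tau<0$. For $\sigma<1$, these signs agree with the 1D spectral analysis of [5].

By Result 2, *for every $W_0>0$ the CW is nonlinearly stable if $\rho_{\max}>3/(4g)$, and nonlinearly unstable if $\rho_{\max}<3/(4g)$.* The threshold in Result 1 is therefore optimal.

Next, Eqs. (21) and (27) give

$$
S[U]=-\frac{\rho_*^{3/2}}{\sqrt2}\int_{-1}^\tau\frac{t(1+t)\,dt}{\sqrt{\sigma^2+t^2-\tau^2}}.
$$

The action is positive for $\tau\le0$. It decreases with $\tau$ for $\tau>0$, because $dS/dk=P$. As $\tau\to\sigma$, the integral tends to $[(1+\sigma)^2-2]/2$. Hence CWs with negative action, to which Result 3 applies, exist exactly when

$$
W_0>(\sqrt2-1)\,W_{\rm cr}.
$$

For fixed $\tau$ and $\sigma\to\infty$, the product $\sigma S[U]$ tends to a positive multiple of $(1+\tau)^2(1-2\tau)$. Every $\tau<1/2$ thus has positive action in a sufficiently strong trough. No constant smaller than $9/(8g)$ guarantees $S[U]<0$.

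By Eq. (27), the solutions called Case 1 in [4] have $-1<\tau<-\sigma$, so they are nonlinearly unstable. Those called Case 2 have $1\le\tau<\sigma$, so all of them obey the bound (8). This confirms the robustness seen in the simulations of [4]. The stable range $0<\tau<\sigma$ is larger than Case 2, and is nonempty for any trough strength.

## V. Conclusion and discussion

A singular or strong potential is not needed to stabilize a bright stripe in the cubic-quintic medium. In any single-well trough, it suffices that the peak intensity exceed the flat-top value $3/(4g)$, and such CWs always exist. Their stability holds for the full nonlinear equation, in the unbounded plane, over an unlimited propagation distance. In particular, the conclusion of [4] that all CWs in the Gaussian trough are subject to MI fails at high powers, where the gain is exactly zero.

The threshold has a hydrodynamic meaning. For a general nonlinear term $n(|u|^2)u$, define the pressure $\Pi=\rho n-\int_0^\rho n\,d\rho$. Equations (10), (12) and (13) then hold with $a=-2\Pi/\rho$ and $\Omega=2\rho\,dn/d\rho$, and $\rho_*$ is the density at which the pressure changes sign. The proof that $\lambda>0$ needs only $\Pi<0$ below $\rho_*$ and $dn/d\rho>0$ for $\rho\ge\rho_*$. It therefore applies to the quantum-droplet model mentioned in [4], with $n=-\beta\rho+\rho^{3/2}$ and $\beta>0$. In that model, a nodeless CW in a single-well trough has no MI if its amplitude exceeds $5\beta/6$.

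Several questions remain open. For a general trough and $1/(2g)<\rho_{\max}\le3/(4g)$, Result 2 reduces the problem to the sign of $\lambda$, but gives no explicit formula for that sign. The nonlinear dynamics in the marginal case $\lambda=0$ is not settled here. Nor have we determined whether large perturbations can destroy a stable CW with positive action. Dipole modes lie outside the present method, because $L_-$ has a negative eigenvalue for them.
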